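\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\noindent\emph{Proof.}\ }
\newcommand{\sq}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Algebraization of Legendrian 4-webs of maximum rank,\\ and extremal surfaces in the 3-quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
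\maketitle

\begin{abstract}
Wang proved that a Legendrian $d$-web in a contact three manifold has rank at most
$$\rho_d=\frac{(d-1)(d-2)(2d+3)}{6},$$
and asked which webs attain the bound. We answer this for $d=4$, the first open case. A Legendrian 4-web has rank eleven if and only if it is left invariant on a unimodular Lie group, or equivalently, dual to four hyperplane sections of $\Q^3$ in a pencil. Thus there is no Legendrian 4-web analogous to Bol's exceptional web. The same classification holds for every $d$ among the webs with constant cross-ratios.

We also solve the corresponding Castelnuovo problem for all $d\ge4$. A reduced surface of degree $2d$ in $\Q^3$ carries $\rho_d$ independent closed holomorphic 1-forms if and only if it is a union of $d$ hyperplane sections in a pencil.
\end{abstract}

\section{Introduction}

A \emph{Legendrian $d$-web} on a three manifold with contact plane field $D$ is a set of $d$ foliations by curves tangent to $D$, whose tangent lines are distinct at each point. An \emph{Abelian relation} is a $d$-tuple of first integrals, one for each foliation, with sum zero. The \emph{rank} is the dimension of the space of Abelian relations modulo constants.

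For ordinary webs, the central question after the rank bound is whether the webs attaining it come from algebraic geometry. Lie's theorem says that they do for planar 4-webs, and Tr\'epreau proved it for webs of codimension one with sufficiently many foliations in dimension at least three, \cite{Tr}. Bol's 5-web shows that the answer is negative in the plane, and the description of such \emph{exceptional} webs is known as Chern's problem, \cite{BB,Ch,PP}.

Legendrian webs were introduced by Wang, who established the sharp bound $\rho_d$ and classified the 3-webs of maximum rank, \cite{W1}. His algebraic model is the duality between $\PP^3$ and the quadric $\Q^3$ of its Legendrian lines. A surface $\Sigma\subset\Q^3$ of degree $2d$ meets a general null line in $d$ points, and so defines a $d$-web $\W_\Sigma$ of Legendrian lines. Wang posed two problems: to characterize the Legendrian webs of maximum rank, and to determine the surfaces with $\rho_d$ closed holomorphic 1-forms. For $d\ge4$ the only examples in \cite{W1} are the webs $y''=q_a$ with constant $q_a$.

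\medskip
\noindent\textbf{Main results.}

\smallskip
1. A Legendrian 4-web has the maximum rank $11$ if and only if it is locally left invariant on a unimodular Lie group. Such a web is dual to four hyperplane sections in a pencil, Theorem \ref{thm4}.

\smallskip
2. For every $d\ge3$, the same description holds for the webs of maximum rank whose tangent lines have constant cross-ratios, Theorem \ref{thmconst}. It also characterizes the $d$-webs, $d\geq4$, all of whose 4-subwebs have maximum rank, Corollary \ref{cor}.

\smallskip
3. For every $d\ge4$, the surfaces of degree $2d$ in $\Q^3$ with $\rho_d$ closed holomorphic 1-forms are the unions of $d$ hyperplane sections in a pencil, Theorem \ref{thmsurf}.

\medskip
The classification of abstract webs of maximum rank for $d\ge5$, with no further hypothesis, is not obtained here.

The closest earlier results are Wang's. The case $d=3$ of the second result is essentially contained in \cite{W1,W2}, and the tangent developable of \cite{W2} is his example of an irreducible extremal surface for $d=3$. The normalization in Section \ref{sec2} is the standard method of extrinsic geometry, see Landsberg \& Robles \cite{LR} and Doubrov, Machida \& Morimoto \cite{DMM}. Their rigidity theorems do not apply, since the relevant cohomology is nonzero; compare the $\mathfrak{sl}_3$ case in \cite{DM}. The proof of the third result is modelled on the Castelnuovo--de Franchis lemma.

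All statements about webs are local, and hold in the real smooth and the complex analytic categories. Section \ref{sec5} is over $\C$. Throughout, $m=d-2$.

\subsection{The model}\label{sec11}

Write $\C^4=\operatorname{span}(z_+,z_-)\oplus D$ as a symplectic sum, where $D$ has basis $X,Y$ and $\langle z_+,z_-\rangle=\langle X,Y\rangle=1$. Identify $\mathfrak g=\mathfrak{sp}_4=\mathfrak{so}_5$ with $S^2\C^4$ under the Poisson bracket. It contains the commuting subalgebras
$$\mathfrak{sl}(D)=S^2D,\qquad \mathfrak l=\operatorname{span}(z_+^2,z_+z_-,z_-^2).$$
It also contains the Heisenberg algebra $\mathfrak h$ spanned by $\hat\xi=z_+\xi$, $\xi\in D$, and $\hat T=z_+^2$.

On $\Q^3\subset\PP(\Lambda^2_0\C^4)$ take affine coordinates $(t,u,v)$ in which the linear forms are $1,t,u,v,u^2-2tv$. The null line dual to the point $(x,y,p)$ is
$$u=p-tx,\qquad v=y-px+\tfrac12tx^2 .$$
The contact form is $\ed y-p\,\ed x$. With $X=\partial_x+p\partial_y$ and $Y=\partial_p$, the functions $t,u,v$ are first integrals of $X+tY$.

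Give $(t,u,v)$ the weights $(0,1,2)$, and $(x,p,y)$ the weights $(1,1,2)$. Set
$$V=H^0(\Q^3,\mathcal O(m))=V_0\oplus\dots\oplus V_{2m},\qquad \dim V=\rho_d+d-1 ,$$
graded by weight. Then $V_0=S^mD$, and $\hat\xi,\hat T$ have degrees $-1,-2$ on $V$.

We use three published results.
\begin{itemize}
\item (Wang, \cite{W1}) A Legendrian $d$-web has rank at most $\rho_d$.
\item (Kostant, \cite{Ko}) $H^1(\mathfrak h,V)$ is concentrated in the degree of $D^*\otimes V_0$, and symmetrization identifies it with $S^{m+1}D$.
\item (Seidenberg, \cite{Se}) A derivation of a finitely generated domain over $\C$ preserves its normalization.
\end{itemize}

\begin{example}\label{expencil}
\upshape Let $\Sigma_0$ consist of $d$ members $l_1/l_0=q_a$ of an arbitrary pencil of hyperplane sections, and put $F(t)=\prod(t-q_a)$. For $f\in V$, the function $f/l_0^m$ on a general null line is a polynomial of degree at most $m$ in $l_1/l_0$. By Lagrange interpolation, its values at the $d$ points of $\Sigma_0$, divided by $F'(q_a)$, have sum zero. This embeds $V$ in the space of Abelian relations. Hence the \emph{pencil web} $\W_{\Sigma_0}$ has rank $\rho_d$. Its cross-ratios are those of the $q_a$.
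\end{example}

\section{Linear differential system for Abelian relations}\label{sec2}

We write the equations for Abelian relations as one polynomial identity, and compute its first compatibility condition.

\subsection{Flat systems}

Let $X,Y$ be a local frame of the contact plane field, and $T=[X,Y]$. The frame identifies each contact plane with the fixed space $D$. For $t\in D$ let $Z_t$ be the corresponding vector field.

Suppose the foliations are tangent to $X+q_aY$, and put $F(t)=\prod(t-q_a)$. A $d$-tuple with sum zero is uniquely of the form $\Phi(q_a)/F'(q_a)$ with $\deg\Phi\le m$. Its entries are first integrals if and only if a certain polynomial of degree $d-1$ vanishes at all $q_a$. The equations therefore take the form
\begin{equation}\label{sys}
Z_t\Phi(t)+(\mathcal B\Phi)(t)=0,\qquad \mathcal B:S^mD\to S^{m+1}D .
\end{equation}
If the $q_a$ are constant, then $\mathcal B=0$.

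We shall need \eqref{sys} over a commutative algebra $R$. Here $X,Y,T$ are operators which act on $R$ by derivations, possibly zero, with $[X,Y]=T$ and $[T,X],[T,Y]\in RX+RY+RT$. Let $M$ be the module over the ring of operators which is presented by \eqref{sys}.

Filter $M$ by giving $X,Y,T$ the orders $1,1,2$. Then $\operatorname{gr}M$ is a quotient of $R\otimes M_0$, where $M_0$ is the module of the model in Section \ref{sec11} with $\mathcal B=0$. The graded dual of $M_0$ is the space of polynomial solutions of the model. It contains $V$, so it equals $V$ by Wang's bound. Hence $M$ is generated over $R$ by a fixed set of $\dim V$ derivatives of the components of $\Phi$.

\begin{definition}
The system \eqref{sys} is \textbf{flat} over $R$ if these generators form a basis of $M$.
\end{definition}

Flatness is preserved by base change. It also descends from $R'$ to any subalgebra $R\subset R'$ over which the system is defined. For smooth, analytic or formal coefficients, flatness means that the solution space has dimension $\dim V$. The lowest weight terms of the solutions at a point then fill out $V$. In particular, a web has maximum rank if and only if its system is flat.

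\subsection{Compatibility equations}

The rule $\xi^{2j}\mapsto(\xi^2)^j$ defines a $\mathfrak g$-equivariant map $S^{2j}\C^4\to\operatorname{End}V$. An element of $S^{2j+1}D$ thus gives a linear map
$$B:D\to S^{2j}D\to\operatorname{End}V .$$
We call $B$ \emph{harmonic of spin $j$}, and call sums of such maps harmonic. The values of a harmonic map commute with $\mathfrak l$, and total symmetry gives
\begin{equation}\label{cocycle}
[\hat X,B(Y)]=[\hat Y,B(X)] .
\end{equation}

For an endomorphism $C$ commuting with $\mathfrak l$, set
$$\Delta C=\tfrac12\big([\hat Y,[z_-X,C]]-[\hat X,[z_-Y,C]]\big).$$
This is a multiple of the difference of the Casimir operators of $\mathfrak g$ and $\mathfrak l\oplus\mathfrak{sl}(D)$. The multiple is fixed by the direct computation $\Delta\xi^{2j}=j\xi^{2j}$. On elements of spin $j$ in an $\mathfrak{so}_5$-module of highest weight $(\lambda_1,\lambda_2)$, we get
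\begin{equation}\label{casimir}
\Delta=\tfrac12\big(\lambda_1(\lambda_1+3)+\lambda_2(\lambda_2+1)\big)-j(j+1)\ \ge0 .
\end{equation}

\begin{proposition}\label{propK}
Suppose \eqref{sys} is flat, with smooth, analytic or formal coefficients. Suppose $\mathcal B$ is the symmetrization of $B|_{V_0}$, where $B$ is harmonic with no component of spin $0$.

a) After multiplying the frame by a function, $[T,\xi]=P\xi$ for $\xi\in D$, where $P$ takes values in $\mathfrak{sl}(D)$ and $(XP)Y=(YP)X$.

b) In this frame put
\begin{align*}
C&=XB(Y)-YB(X)+[B(X),B(Y)],\qquad \A=\tfrac12P+(1+\Delta)^{-1}C,\\
\mathcal R(\xi)&=\xi\A-TB(\xi)+[B(\xi),\A]+B(P\xi).
\end{align*}
Then $\tr\big(B'(Y)\mathcal R(X)-B'(X)\mathcal R(Y)\big)=0$ for every constant harmonic $B'$.
\end{proposition}

\Pf
\step1 Filter the solution space at each point by weighted order of vanishing, and choose a splitting. The trivial connection becomes a flat connection $\ed+\omega$ on the trivial bundle with fiber $V$. Write $\omega=\omega_0+\omega_1+\cdots$, where $\omega_r(\xi)$ has degree $r-1$ and $\omega_r(T)$ has degree $r-2$. As in the model, $\omega_0(\xi)=\hat\xi$ and $\omega_0(T)=\hat T$. The symmetrization of $\omega_1|_{V_0}$ on $D$ is $\mathcal B$.

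Flatness prescribes the coboundary of $\omega_r\in C^1(\mathfrak h,\operatorname{End}V)$ in terms of the lower $\omega_i$. A change of splitting adds an arbitrary coboundary to $\omega_r$ and fixes the lower $\omega_i$.

Filter the factor $V^*$ of $\operatorname{End}V$ and apply Kostant's theorem. It follows that $H^1(\mathfrak h,\operatorname{End}V)$ vanishes in degrees $r\ge2$. In degree $1$, a class is determined by the symmetrization of its restriction to $V_0$. We may therefore replace $\omega_1$ by any solution of its equation with the correct symmetrization, and $\omega_2$ by any solution of its equation.

\step2 Write $[\xi,T]\equiv\alpha(\xi)T$ modulo $D$, and let $E$ be the grading operator of $V$. By \eqref{cocycle} we may take
$$\omega_1(\xi)=B(\xi)-\tfrac13\alpha(\xi)E,\qquad
\omega_1(T)=\tfrac13\big(\alpha(X)\hat Y-\alpha(Y)\hat X\big).$$
The form $\tr\omega$ is closed, and restricts to $-\frac13(\tr E)\alpha$ on $D$. So $\alpha=\ed f|_D$ for a function $f$. Multiplying the frame by $e^{-f/3}$ makes $\alpha=0$. The Jacobi identity now gives $\tr P=0$ and $(XP)Y=(YP)X$. This proves a), and we have $\omega_1=B$.

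\step3 The equations for $\omega_2$ are
$$C+[\hat X,\omega_2(Y)]-[\hat Y,\omega_2(X)]=\omega_2(T),\qquad
[\hat T,\omega_2(\xi)]=[\hat\xi,\omega_2(T)-P].$$
Since $[\hat T,z_-\xi]=2\hat\xi$ and $\Delta P=P$, they are solved by
$$\omega_2(T)=\A,\qquad \omega_2(\xi)=\tfrac12[z_-\xi,\A-P].$$

\step4 The $(\xi,T)$ component of the next equation is
$$\mathcal R(\xi)+[\hat\xi,\omega_3(T)]-[\hat T,\omega_3(\xi)]=0 .$$
Pair it with $B'$. The terms in $\omega_3$ drop out by \eqref{cocycle} and $[\hat T,B']=0$. \sq

\section{Legendrian $d$-webs with constant cross-ratios}\label{sec3}

\begin{theorem}\label{thmconst}
For a Legendrian $d$-web $\W$, $d\ge3$, the following are equivalent.

a) $\W$ has maximum rank and constant cross-ratios.

b) There is a frame in which the $d$ directions are constant and $[T,\xi]=P\xi$ for a constant $P\in\mathfrak{sl}(D)$. That is, $\W$ is locally left invariant on a unimodular Lie group.

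c) $\W$ is locally equivalent to a pencil web.
\end{theorem}

\Pf
Assume a), and choose a frame in which the directions are constant. Proposition \ref{propK} applies with $B=0$, and gives $\mathcal R(\xi)=\frac12\xi P$. By part a) of the proposition, this is harmonic of spin $1$. By part b), it vanishes. Hence $P$ is constant.

Assume b), and let $G$ be the local Lie group. Using $P^2=-\det P$, one checks that
$$\omega(\xi)=z_+\xi+\tfrac14z_-P\xi,\qquad \omega(T)=z_+^2+\tfrac12P+\tfrac1{16}(\det P)z_-^2$$
is a homomorphism from the Lie algebra of $G$ to $\mathfrak g$. For $\xi,\zeta\in D$ we have
$$\omega(\xi)z_-=\xi,\quad \omega(\xi)z_+=-\tfrac14P\xi,\quad
\omega(\xi)\zeta=\langle\xi,\zeta\rangle z_++\tfrac14\langle P\xi,\zeta\rangle z_- ,$$
and $\omega(T)z_-=2z_+$. So $g\mapsto g[z_-]$ is a local contactomorphism onto an open subset of $\PP^3$. It sends the leaf through $g$ with direction $\xi$ into the line $g(z_-\wedge\xi)$.

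The same formulas show that
$$l_\zeta=z_+\wedge\zeta-\tfrac14z_-\wedge P\zeta\in\Lambda_0^2\C^4$$
is $G$-invariant, and that $l_\xi\wedge z_-\wedge\xi=0$. The leaves with direction $\xi$ therefore lie in the member $l_\xi^\perp$ of the pencil $\{l_\zeta^\perp\}$. This proves c).

Finally, c) implies a) by Example \ref{expencil}. \sq

The case $P=0$ consists of Wang's webs $y''=q_a$. The full family depends on $d$ directions and on $P$, modulo $\mathrm{GL}(D)$, so it has $d-1$ moduli.

\section{Legendrian 4-webs of maximum rank}\label{sec4}

\begin{theorem}\label{thm4}
A Legendrian 4-web of rank $11$ has constant cross-ratio. Consequently, a Legendrian 4-web has maximum rank if and only if it satisfies b), or equivalently c), of Theorem \ref{thmconst}.
\end{theorem}

\subsection{Overview}

Suppose the cross-ratio is not constant. In Section \ref{sec42} we show that the compatibility equations form a closed polynomial system, which remains regular when the directions collide in pairs. The differential invariants of the web then generate a graded ring, and this ring has a valuation at which the collision occurs.

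Modulo the valuation, the equations for Abelian relations degenerate to a system with coefficients in one variable. We solve it in Section \ref{sec43}. In Section \ref{sec44} we show that the solution found cannot be the limit of a web.

Choose a point where the cross-ratio is not harmonic and has a nonzero derivative along $D$. From now on we work with complexified Taylor series at this point, and $m=2$.

\subsection{Structure equation}\label{sec42}

Identify $\operatorname{End}D$ with the complex quaternions, with units $e_1,e_2,e_3$ and $e_1e_2=e_3$. The indices $(i,j,k)$ are always a cyclic permutation of $(1,2,3)$, and repeated indices are not summed.

Identify $V_0=S^2D$ with $\C^3$, the pure quaternions. Then $v/2\in\mathfrak{sl}(D)$ acts on $V_0$ as $v\times$. For $t\in D$ put $n_k(t)=\langle t,e_kt\rangle$, so that $\sum n_k^2=0$ and $\sum n_k(t)e_kt=0$. Identify $\alpha\in D$ with the covector $\langle\alpha,\cdot\rangle$, and define $\nabla f\in D$ by $\langle\nabla f,\xi\rangle=\xi f$.

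The diagonal triangle of four points on a conic is self-polar. Hence there are a frame and a function $\delta$ such that the four directions are given by $n(t)\propto(\pm\sqrt{r_1},\pm\sqrt{r_2},\pm\sqrt{r_3})$, where
$$s=(1+\delta,\,1-\delta,\,-2),\qquad r_k=s_i-s_j,\qquad r=(3-\delta,\,-3-\delta,\,2\delta).$$
The function $\delta$ is a M\"obius transform of the cross-ratio, and $\delta=0$ is a collision.

Let a prime denote the derivation of functions of $\delta$ with $\delta'=\frac{10}3\delta(9-\delta^2)$. Then
$$\ell_k:=r_k'/r_k=10-\tfrac{10}3\delta^2-10s_k$$
is a polynomial in $\delta$. Define $\eta\in D$, a quaternion $H$, and a vector $L$ by
$$\nabla\delta=\delta'\eta,\qquad \xi\eta=H\xi,\quad H=h_0+h,\quad h=\textstyle\sum h_ke_k,\qquad L=n(\eta).$$
By assumption $\eta\ne0$.

A 4-tuple with sum zero is uniquely of the form $\sum_k\epsilon_k\varphi_k$, where $\epsilon$ runs over the four sign vectors with $\epsilon_1\epsilon_2\epsilon_3=1$. Put $\sigma_k=(r_1r_2r_3)^{1/6}r_k^{-1/2}$, so that $\sigma_k'=5s_k\sigma_k$. The four entries are first integrals if and only if the cubic $\sum\sigma_kn_k(t)Z_t\varphi_k$ vanishes at the four directions, hence identically. In terms of $\Psi_k=\sigma_k\varphi_k$, the system is
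\begin{equation}\label{sys4}
\sum_k n_k(t)\big(Z_t\Psi_k-5s_k\langle\eta,t\rangle\Psi_k\big)=0 .
\end{equation}

A matrix of covectors whose $(p,q)$ entry is $e_p\chi_q$ has zero symmetrization. Subtract the one with $\chi_q=2s_qe_q\eta$ from $-5\operatorname{diag}(s)\eta$. The result is $B=c\times{}+B_2$, with $B_2$ symmetric and
$$c_k=-s_ke_k\eta,\qquad (B_2)_{kk}=-3s_k\eta,\qquad (B_2)_{ij}=r_ke_k\eta .$$
We have $\sum_pe_pc_p=0$ and $\sum_pe_p(B_2)_{pq}=0$. So $c$ and $B_2$ are harmonic, of spins $1$ and $2$. Scale the frame as in Proposition \ref{propK}, and write $P=\sum P_ke_k$. Set
\begin{align*}
g_k&=2h_k+(5s_k-\ell_k)L_k,&\gamma_k&=(3r_k^2-r_ir_j)L_k,\\
A_k&=P_k+s_kh_k-\tfrac12(s_k'+s_is_j)L_k+\tfrac49\gamma_k,& U_k&=A_k-\tfrac1{63}\gamma_k .
\end{align*}

\begin{proposition}\label{propstruct}
a) We have the identities
\begin{equation}\label{ids}
T\eta=2\nabla h_0-P\eta,\qquad 3\nabla h_0+\sum e_k\nabla h_k=P\eta,\qquad \sum e_k\nabla P_k=0 .
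\end{equation}

b) For $k=1,2,3$, the following expression vanishes:
\begin{multline*}
E_k=8\nabla h_0-\tfrac23e_k\nabla g_k+\Big[(8\ell_k-4s_k)h_0-\tfrac23(\ell_k+2s_k)g_ke_k\\
+\tfrac23(r_ig_ie_i-r_jg_je_j)-4P+4P_ke_k+2A+8A_ke_k\Big]\eta .
\end{multline*}

c) We have $N_1=N_2=N_3$, where
\begin{multline*}
N_k=e_k\nabla U_k-s_kT\eta+\Big[-2s_k'h_0-s_jU_ie_i-s_iU_je_j+s_k(P-2P_ke_k)\\
-\tfrac67r_k^2(g_ke_k-2h_0)-\tfrac27r_ir_j(g_ie_i+g_je_j)\Big]\eta .
\end{multline*}

d) The components of $\nabla H$ and $\nabla P$ are polynomials in $\delta,\eta,H,P$, and lie in the ideal generated by the components of $\eta$.
\end{proposition}

\Pf
\step1 There is a function $\lambda(\delta)$ with $\eta=\nabla\lambda$. Then $T\lambda=2h_0$, and $[T,\xi]=P\xi$ gives the first identity. The second follows from
$$T\eta=(XH)Y-(YH)X=-\nabla h_0-\textstyle\sum e_k\nabla h_k .$$
The third is $(XP)Y=(YP)X$.

\step2 We compute $C$. The rules needed are
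\begin{gather*}
\alpha(X)\beta(Y)-\alpha(Y)\beta(X)=\langle\alpha,\beta\rangle,\qquad \langle e_i\eta,e_j\eta\rangle=-L_k,\\
X\eta(Y)-Y\eta(X)=2h_0,\qquad X(e_k\eta)(Y)-Y(e_k\eta)(X)=-2h_k .
\end{gather*}
They show that $C$ is the sum of three parts.
\begin{itemize}
\item The terms in $c$ alone give the element of $\mathfrak{sl}(D)$ with vector $2s_kh_k-(s_k'+s_is_j)L_k$. Here $\Delta=1$.
\item The terms linear in $B_2$ give the symmetric matrix with $(k,k)$ entry $-6s_kh_0$ and $(i,j)$ entry $-r_kg_k$. Here $\Delta=2$.
\item The commutator $[B_2(X),B_2(Y)]$ acts on $V_0$ as $\gamma\times$.
\end{itemize}

Under $\mathfrak l\oplus\mathfrak{sl}(D)$ we have $V=(3\otimes3)\oplus(2\otimes2)\oplus(1\otimes1)$, with $V_0$ in the first summand. The operators $B_2(\xi)$ vanish on the other two summands. The first two summands contribute to the trace form of $\mathfrak{sl}(D)$ in the ratio $6:1$. So the orthogonal projection of the commutator to $\mathfrak g$ has vector $\frac67\gamma$.

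The commutator is skew, and $\Lambda^2V$ is the sum of $\mathfrak g$ and the module of highest weight $(3,1)$. On the remaining part, therefore, $\Delta=8$ by \eqref{casimir}. Hence $(1+\Delta)^{-1}$ of the commutator has $\mathfrak g$-component $\frac37\gamma$, and acts on $V_0$ by $\frac37\gamma+\frac1{63}\gamma=\frac49\gamma$.

Thus $\A$ has $\mathfrak g$-component $U$, and $\A|_{V_0}=A\times{}+\A_2$, where
$$(\A_2)_{kk}=-2s_kh_0,\qquad (\A_2)_{ij}=-\tfrac13r_kg_k .$$

\step3 Take $B'$ of spin $2$ in Proposition \ref{propK}, and let $S$ be the symmetric part of $\mathcal R|_{V_0}$. The condition says that $S$ has no component in $S^5D$. So $S$ is the sum of a scalar matrix and a matrix with entries $e_p\chi_q+e_q\chi_p$. This implies
$$S_{ii}-S_{jj}+2e_kS_{ij}=0 .$$
The five terms of $S$ contribute to the left side $r_k$ times the following.
$$\begin{array}{c|l}
\xi\A_2&-2\nabla h_0-\frac23e_k\nabla g_k-\ell_k(2h_0+\frac23g_ke_k)\eta\\[2pt]
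-TB_2&5T\eta+10\ell_kh_0\eta\\[2pt]
{[c\times,\A_2]}&\big(-4s_kh_0-\frac43s_kg_ke_k+\frac23(r_ig_ie_i-r_jg_je_j)\big)\eta\\[2pt]
{[B_2,A\times]}&(2A+8A_ke_k)\eta\\[2pt]
B_2(P\xi)&(P+4P_ke_k)\eta
\end{array}$$
By \eqref{ids} their sum is $E_k$. Since $r_k\ne0$, this proves b).

\step4 Take $B'$ of spin $1$. The $\mathfrak g$-component of $\mathcal R$ is the vector of covectors
$$\nabla U-Tc+c\times U-Pc+\tfrac67w,\qquad\text{where }w\times{}=[B_2,\A_2],$$
and $P$ acts on each $c_k\in D$. Explicitly,
$$w_k=-\big(r_k^2g_k+2r_k^2h_0e_k+\tfrac13r_ir_j(g_je_i-g_ie_j)\big)\eta .$$
The condition says that the $k$-th entry has the form $e_k\chi$, with $\chi$ independent of $k$. Multiplying by $e_k$ gives c).

\step5 We have $\nabla L_k=-2(h_0-h)e_k\eta$. So b) expresses $8\nabla h_0-\frac43e_k\nabla h_k$ by a polynomial of the required kind. Summing over $k$ and using \eqref{ids} determines $28\nabla h_0$, and then each $\nabla h_k$. Now c) and the last identity in \eqref{ids} determine each $\nabla P_k$. \sq

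\subsection{Degenerate system}\label{sec43}

Take $e_k$ to be $-\sqrt{-1}$ times the Pauli matrices in the basis $X,Y$. Write a pure quaternion as
$$v=\begin{pmatrix}v_z&v_-\\-v_+&-v_z\end{pmatrix},$$
so that $v_3e_3$ is its diagonal part. Put $a=\eta(X)$ and $b=\eta(Y)$. Then $\eta=bX-aY$, and
\begin{gather*}
Xa=h_+,\quad Ya=h_z-h_0,\quad Xb=h_z+h_0,\quad Yb=h_-,\\
L_+=-2a^2,\quad L_z=-2ab,\quad L_-=-2b^2 .
\end{gather*}

At $\delta=0$, write $\sum n_k\Psi_k=\psi_0t_1^2+\psi_1t_1t_2+\psi_2t_2^2$. The system \eqref{sys4} becomes
\begin{equation}\label{chain}
\begin{aligned}
(X-5a)\psi_0&=0,& (X+10a)\psi_1+(Y-5b)\psi_0&=0,\\
(Y-5b)\psi_2&=0,& (X-5a)\psi_2+(Y+10b)\psi_1&=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemode}
Let $a,K$ be power series in $x$ over a field containing $\C$, with $a(0)\ne0$. Let $X=\partial_x+p\partial_y+Ky\partial_p$, $Y=\partial_p$ and $b=0$. If \eqref{chain} is flat, then $\dot a=2a^2$ and $K=15a^2$.
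\end{lemma}

\Pf
\step1 Let $\dot\rho=2a\rho$ and $\rho(0)=1$. Change coordinates by $\ed\tilde x=\rho\,\ed x$ and $\tilde y=\rho^{1/2}y$. Then $X=\rho\tilde X$ and $Y=\rho^{-1/2}\tilde Y$, where $\tilde X,\tilde Y$ have the same form as $X,Y$, and
\begin{equation}\label{schwarz}
K=\rho^2\tilde K+a^2-\dot a .
\end{equation}
Put $\theta=6a/\rho$ and $(\psi_0,\psi_1,\psi_2)=(\rho^{5/2}f,\ \rho\phi,\ \rho^{-1/2}G)$. Dropping tildes, the system is
$$Xf=0,\qquad (X+2\theta)\phi=-Yf,\qquad (X-\theta)G=-Y\phi,\qquad YG=0 .$$

Say that a solution has degree $N$ if $f,\phi,G$ are homogeneous in $(p,y)$ of degrees $N,N-1,N-2$. The solution space is graded by $N$, and its lowest weight terms fill out $V$. On $V$ this is the grading with $\deg t=\deg u=\deg v=1$. So the solutions of degrees $4$ and $3$ form spaces of dimensions $1$ and $3$.

Write $f=\sum f_ip^iy^{N-i}$. The equation $Xf=0$ reads
$$\dot f_i+(N-i+1)f_{i-1}+(i+1)Kf_{i+1}=0 .$$

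\step2 Let $N=4$ and $G=g(x)y^2$. Then $\phi=\phi_0y^3+(\theta g-\dot g)py^2-gp^2y$. The coefficients of $p^3$ and $p^2y$ in the second equation give $f_4=g/4$ and $f_3=\dot g$. Since $f_3=-\dot f_4$, the function $g$ is constant. If $g=0$ the solution is zero, so we may take $g=1$.

Then $f_2=-K/2$, $f_1=\dot K/6$ and $f_0=K^2/4-\ddot K/24$. The last equation in $Xf=0$ is
\begin{equation}\label{o1}
\dddot K=16K\dot K .
\end{equation}
The coefficient of $py^2$ gives $\phi_0=K-\frac13(\dot\theta+2\theta^2)$. The coefficient of $y^3$ then gives
\begin{equation}\label{o2}
7\dot K+18K\theta=2\ddot\theta+12\theta\dot\theta+8\theta^3 .
\end{equation}

\step3 Let $N=3$ and $G=g(x)y$. In the same way,
\begin{gather*}
\phi=\phi_0y^2+(\theta g-\dot g)py-\tfrac12gp^2,\qquad f_3=\tfrac12\dot g,\\
2\phi_0=2\ddot g+\theta\dot g+(K-\dot\theta-2\theta^2)g .
\end{gather*}
So $g$ determines the solution. By \eqref{o2}, the coefficient of $y^2$ in the second equation reduces to
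$$\dot e=-2\theta e,\qquad\text{where }e=\ddot g-Kg .$$
This equation for $g$ has order three, so each of its solutions must occur. Take one with $e\ne0$. The equation $Xf=0$ requires that $\pi=\dot g$ satisfy
$$\ddddot\pi-10K\ddot\pi-10\dot K\dot\pi+(9K^2-3\ddot K)\pi=0 .$$
By \eqref{o1} this is $\dddot e-9K\dot e-7\dot Ke=0$, that is,
\begin{equation}\label{o3}
7\dot K-18K\theta=-2\ddot\theta+12\theta\dot\theta-8\theta^3 .
\end{equation}

\step4 Equations \eqref{o2} and \eqref{o3} give
$$7\dot K=12\theta\dot\theta,\qquad \ddot\theta=9K\theta-4\theta^3 .$$
Then \eqref{o1} becomes $\theta\dot\theta(7K-3\theta^2)=0$. If $7K=3\theta^2$, then $12\theta\dot\theta=6\theta\dot\theta$. So in either case $\theta$ is a nonzero constant, and $9K=4\theta^2$. In the original coordinate, these say that $\dot a=2a^2$ and, by \eqref{schwarz}, that $K=15a^2$. \sq

\subsection{Proof of Theorem \ref{thm4}}\label{sec44}

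\step1 \emph{A valuation.} Let $\tau$ be an indeterminate. Let $R\subset\C[[x,y,p]][\tau]$ be generated by $\delta$ and the components of $\tau\eta$, $\tau^2H$, $\tau^2P$. By Proposition \ref{propstruct}, it is stable under $\tau X$ and $\tau Y$. All our equations are homogeneous, so we suppress $\tau$.

The ring $R$ is a finitely generated graded domain with $R_0=\C[\delta]$, and $\dim R\ge2$ because $\eta\ne0$. The system \eqref{sys4} is flat over $R$, since it is flat over $\C[[x,y,p]][\tau^{\pm1}]$.

Let $\bar R$ be the normalization of $R$. As $\delta$ is not a unit, there is a height one prime of $\bar R$ containing it. Let $\mathsf v$ be its valuation, $\p$ the maximal ideal of its local ring, and $\Bbbk$ the residue field. Then $R/(\p\cap R)$ has dimension $\dim R-1\ge1$, and $\Bbbk$ is algebraic over its fraction field.

Let $\mathcal E$ be the Euler derivation of $R$. The derivations $X,Y,\mathcal E$ preserve $\bar R$ by Seidenberg's theorem. They preserve the ideal $\delta\bar R$, and hence its minimal primes. So they do not decrease $\mathsf v$.

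\step2 \emph{One of $a,b$ is not in $\p$.} Suppose both are in $\p$. Then $H$, $\nabla H$, $\nabla P$ and $\nabla\delta/\delta$ have their components in $\p$. So $X$ and $Y$ act as zero on $\Bbbk$. For $f\ne0$, apply this to the unit $f^{\mathsf v(\delta)}/\delta^{\mathsf v(f)}$ to get $\mathsf v(\nabla f)>\mathsf v(f)$.

It follows that $H$, $\nabla H$ and $L$ have valuation greater than $\mathsf v(\eta)$. The equation $E_k=0$ now shows that $(6P_ke_k-P)\eta$ also has valuation greater than $\mathsf v(\eta)$. Summing over $k$, the same holds for $P\eta$, and then for each $P_ke_k\eta$. Hence all $P_k\in\p$, and $R/(\p\cap R)=\C$. This is a contradiction.

The change of frame by $e_2$ preserves the normal form and replaces $(X,Y)$ by $(Y,-X)$. So we may assume that $a\notin\p$.

\step3 \emph{Reduction to one variable.} The system \eqref{chain} is flat over $\Bbbk$. Over $\Bbbk[\varepsilon]$, replace $Y,T,b$ by $\varepsilon Y,\varepsilon T,\varepsilon b$. After inverting $\varepsilon$, this is undone by $\psi_i\mapsto\varepsilon^i\psi_i$. So the new system is flat over $\Bbbk[\varepsilon]$, and therefore at $\varepsilon=0$.

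At $\varepsilon=0$ we have $b=0$, the operators $Y,T$ annihilate the coefficients, $[T,X]=-P_+Y$ and $[T,Y]=0$. Map $\Bbbk$ to $\Bbbk[[x]]$ by $f\mapsto\sum(X^nf)x^n/n!$. Lemma \ref{lemode} applies with $K=P_+$, and gives
\begin{equation}\label{ray}
h_+\equiv2a^2,\qquad P_+\equiv15a^2\pmod\p .
\end{equation}

\step4 \emph{The linearized equations.} Put
$$\beta=b/a,\qquad \chi=h_0/a^2,\qquad \nu=(Ya)/a^2,\qquad \varpi=P_z/a^2 ,$$
so that $h_z=(\chi+\nu)a^2$. Let $\mu\in[0,\infty]$ be the least valuation of these four elements. We claim that $\mu$ cannot be finite if
\begin{equation}\label{star}
\mathsf v(Yf)\ge\mathsf v(f)+\mu\qquad\text{for all }f .
\end{equation}

Suppose otherwise. We take $Y$-components in Proposition \ref{propstruct}, using the following table. Here $v_\perp=v_1e_1+v_2e_2$.
$$\begin{array}{c|cccccc}
&f\eta&v_\perp\eta&v_3e_3\eta&\nabla f&e_1\nabla v_1+e_2\nabla v_2&e_3\nabla v_3\\\hline
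Y\text{-component}&-af&-bv_+&av_z&-Xf&-Yv_+&Xv_z
\end{array}$$
Every resulting term contains one of $b,h_0,h_z,P_z$, an $X$-derivative of one of them, or a $Y$-derivative. So it has valuation at least $\mu$. Working modulo $\p^{\mu+1}$, we may therefore put $\delta=0$ and use \eqref{ray} in the other factors.

At $\delta=0$ we have $s=(1,1,-2)$, $s'=0$, $r=(3,-3,0)$ and $\ell=(0,0,30)$. The expressions $E_1+E_2$, $N_1+N_2-2N_3$ and $E_3$ give, in this order,
\begin{align*}
-16Xh_0+\tfrac23Yg_++a(8h_0-8P_z+4A_z)+b(\tfrac{10}3g_++4P_+-12A_+)&\equiv0,\\
-YU_+-2XU_z+6Ta-a(2U_z+2P_z+\tfrac{216}7h_0)-b(4U_++4P_+-\tfrac{90}7g_+)&\equiv0,\\
-8Xh_0-\tfrac23Xg_z-a(248h_0+\tfrac{52}3g_z-10A_z)-b(2g_+-4P_++2A_+)&\equiv0 .
\end{align*}
Modulo $\p$,
$$g_+\equiv-6a^2,\qquad A_+\equiv-9a^2,\qquad U_+\equiv-\tfrac{57}7a^2 .$$
Modulo $\p^{\mu+1}$,
$$g_z\equiv2h_z+80ab,\qquad A_z\equiv P_z-2h_z-7ab,\qquad U_z\equiv P_z-2h_z-\tfrac{47}7ab .$$

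Let $\partial=a^{-1}X$ act on $\p^\mu/\p^{\mu+1}$. For $f\in\p^\mu$ we have $X(a^nf)\equiv a^{n+1}(\partial+2n)f$. By \eqref{star}, $Yf\equiv2\nu af$ for $f=h_+,P_+,g_+,U_+$. In particular, $Ta=XYa-Yh_+\equiv a^3\partial\nu$.

The equation $Xb=h_z+h_0$ and the first and third identities in \eqref{ids} become
\begin{align}
(\partial+2)\beta&=2\chi+\nu,\label{l1}\\
\partial\nu&=2(\partial+4)\chi+\varpi-15\beta,\label{l2}\\
(\partial+4)\varpi&=30\nu.\label{l3}
\end{align}
The three congruences above become
\begin{align}
4(\partial+4)\chi-30\beta+4\nu+\varpi&=0,\label{l4}\\
(14\partial-38)\chi+(47\partial-131)\beta+(35\partial+127)\nu-(7\partial+42)\varpi&=0,\label{l5}\\
(14\partial+510)\chi+(80\partial+2370)\beta+(2\partial+90)\nu-15\varpi&=0.\label{l6}
\end{align}

From \eqref{l2} and \eqref{l4}, $\varpi=2(\partial+2)\nu$. Then \eqref{l3} shows that $\partial^2+6\partial-7$ annihilates $\nu$, and \eqref{l1}, \eqref{l2} show that it annihilates $\beta$. Eliminate $\chi$, $\varpi$ and $\partial^2$ from the last two equations. They become
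$$120(\beta+\nu)=0,\qquad (307\partial+2929)\beta=(35\partial+225)\nu .$$
Hence $(9\partial+83)\nu=0$. Since $9\partial+83$ is prime to $(\partial+7)(\partial-1)$, we get $\nu=0$. Then $\beta=\chi=\varpi=0$ in $\p^\mu/\p^{\mu+1}$, contrary to the definition of $\mu$. This proves the claim.

\step5 \emph{We have $b=h_0=h_z=P_z=0$.} If $\mu=0$, then \eqref{star} holds by Step 1. So $\mu>0$ by Step 4. It follows that $h_-=Yb\in\p$. The $X$-component of the second identity in \eqref{ids} is
\begin{equation}\label{xcomp}
3Yh_0-Xh_-+Yh_z=bP_z-aP_- ,
\end{equation}
so $P_-\in\p$ as well. With \eqref{ray}, this shows that $R/(\p\cap R)=\C[a]$.

Therefore $\dim R=2$, and $\delta,a$ form a transcendence basis of $R$. Comparing values on $\delta$ and $a$ gives
$$Y=\beta X+a^{-1}(Ya-\beta h_+)\,\mathcal E .$$
Both coefficients have valuation at least $\mu$. So \eqref{star} holds, and $\mu=\infty$ by Step 4.

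\step6 \emph{Conclusion.} Now $h_-=Yb=0$, and $P_-=0$ by \eqref{xcomp}. Hence $P\eta=0$, $L_3=0$, and $h=\kappa L$. By \eqref{ray},
$$\kappa=-h_+/(2a^2)\equiv-1\pmod\p .$$
Put $\zeta=L_1e_1\eta=-L_2e_2\eta$, which is nonzero. The equation $E_3=0$ reduces to
$$\tfrac23(r_1g_1e_1-r_2g_2e_2)\eta+2A\eta=0 .$$
The definitions give, exactly in $\delta$,
$$(r_1g_1e_1-r_2g_2e_2)\eta=\delta(20+2\ell_3-4\kappa)\zeta,\qquad
A\eta=\delta\big(2\kappa-\ell_3-\tfrac{38}3\big)\zeta .$$
As $\delta\ne0$ in $R$, we obtain $2\kappa=\ell_3+18$. Thus $\kappa\equiv24\pmod\p$, a contradiction.

The cross-ratio is therefore constant, and Theorem \ref{thmconst} gives the rest. \sq

\begin{corollary}\label{cor}
For $d\ge4$, all the 4-subwebs of a Legendrian $d$-web have maximum rank if and only if it is locally equivalent to a pencil web.
\end{corollary}

\Pf
If they do, Theorem \ref{thm4} gives a frame in which all $d$ directions are constant. The proof of Theorem \ref{thmconst}, applied to one 4-subweb, rescales this frame so that b) holds. Conversely, a subweb of a pencil web is a pencil web. \sq

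\section{Extremal surfaces in the 3-quadric}\label{sec5}

Let $\Sigma=\{G=0\}\subset\Q^3$ be a reduced surface, with $G\in H^0(\mathcal O(d))$. Let $Z(\Sigma)$ be the space of closed rational 2-forms on $\Q^3$ with at most simple poles along $\Sigma$ and no other poles. A \emph{closed holomorphic 1-form} on $\Sigma$ is the residue of an element of $Z(\Sigma)$.

This agrees with the notion of Barlet and Henkin \& Passare, \cite{Ba,HP}. Indeed, their forms are locally the residues of logarithmic forms, \cite{Al}, and $H^0(\Omega^2)$, $H^1(\Omega^2)$, $H^0(\Omega^3)$ vanish on $\Q^3$.

By the residue theorem on null lines, each element of $Z(\Sigma)$ gives an Abelian relation of $\W_\Sigma$. This map is injective because $H^0(\Omega^2)=0$. Hence $\dim Z(\Sigma)\le\rho_d$.

\begin{theorem}\label{thmsurf}
Let $d\ge4$. Then $\dim Z(\Sigma)=\rho_d$ if and only if $\Sigma$ is a union of $d$ hyperplane sections in a pencil.
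\end{theorem}

\Pf
\step1 For $\Sigma_0$ as in Example \ref{expencil}, put $t=l_1/l_0$. The forms
\begin{equation}\label{forms}
\ed(f/l_0^m)\wedge\ed t\,/F(t),\qquad f\in V,
\end{equation}
are closed, and have no pole along $l_0=0$. They span a space of dimension $\dim V-(m+1)=\rho_d$, so they fill out $Z(\Sigma_0)$.

\step2 Conversely, suppose $\dim Z(\Sigma)=\rho_d$. Let $\Lambda$ be a general null line. Choose the coordinates of Section \ref{sec11} so that $\Lambda=\{u=v=0\}$ and $F(t)=G(t,0,0)$ has $d$ simple roots. Let $Z^j(\Lambda)\subset Z(\Sigma)$ consist of the forms of weighted order at least $j$.

The scalings $(t,u,v)\mapsto(t,\varepsilon u,\varepsilon^2v)$ are automorphisms of $\Q^3$, and degenerate $\Sigma$ to $\Sigma_0=\{F(t)=0\}$. Taking leading terms embeds $\operatorname{gr}Z(\Sigma)$ in $Z(\Sigma_0)$. By dimension this is an isomorphism. So the leading terms are exactly the forms \eqref{forms}. In particular, if $\omega\in Z^j(\Lambda)$ and
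$$G\omega=A\,\ed u\wedge\ed t+B\,\ed v\wedge\ed t+C\,\ed u\wedge\ed v,$$
then $A,B,C$ have orders at least $j-1$, $j-2$, $j-2$.

\step3 Choose $\omega_1,\omega_2\in Z^{2m}(\Lambda)$ with leading terms given by $f=v^m$ and $f=(u^2-2tv)^m$. The cross product of $G\omega_1$ and $G\omega_2$ is a section of $\Omega^1(2m+1)$. Its leading term is a nonzero constant times
\begin{equation}\label{lead}
u\,v^{m-1}(u^2-2tv)^{m-1}\,\ed t ,
\end{equation}
of weight $4m-3$. Write this section as $\phi\gamma_\Lambda$, where $\gamma_\Lambda\in H^0(\Omega^1(e))$ has no divisorial zeros and $\phi\in H^0(\mathcal O(2m+1-e))$.

Let $\omega_3\in Z^2(\Lambda)$. The determinant of $G\omega_1,G\omega_2,G\omega_3$ is a section of $\mathcal O(3d-6)$. It vanishes on $\Sigma$, because closedness gives $\ed G\wedge G\omega_i=0$ there. Its quotient by $G$ is a section of $\mathcal O(2m-2)$, of order at least $2m+2m+2-5=4m-3$. A nonzero section of $\mathcal O(n)$ has order at most $2n$, so the determinant is zero. Thus
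$$\gamma_\Lambda\wedge\omega=0\qquad\text{for all }\omega\in Z^2(\Lambda).$$

\step4 We show that $\gamma_\Lambda$ is independent of $\Lambda$, up to scale. Suppose $\gamma_\Lambda\wedge\gamma_{\Lambda'}\ne0$. Then the elements of $I=Z^2(\Lambda)\cap Z^2(\Lambda')$ are all function multiples of this 2-form. So their leading terms at $\Lambda$ are pairwise proportional.

For homogeneous $f_1,f_2$ of equal positive weight, $\ed f_1\wedge\ed f_2\wedge\ed t=0$ forces $f_1/f_2\in\C(t)$. The space $V_{2m}$ consists of the forms of degree $m$ in $v$ and $u^2-2tv$, which are algebraically independent over $\C(t)$. So $\operatorname{gr}I$ contains at most a line of the $(m+1)$-dimensional space $V_{2m}$.

On the other hand, $I$ has codimension at most $\dim V_1=m$ in $Z^2(\Lambda)$. Since $m\ge2$, it follows that $\operatorname{gr}I$ contains all of $V_2$. But $v$ and $u^2-2tv$ lie in $V_2$ and give non-proportional forms. This is a contradiction.

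\step5 Write $\gamma=\gamma_\Lambda$. Null directions span the tangent spaces of $\Q^3$, so $\gamma$ does not vanish identically on a general null line. It therefore has order $0$ there, and $\phi$ has order $4m-3$. Then $4m-3\le2(2m+1-e)$, so $e\le2$.

Since $H^0(\Omega^1(e))=0$ for $e\le1$, we have $\gamma\in H^0(\Omega^1(2))=\Lambda^2\C^5$. That is, for independent linear forms $l_i$,
$$\gamma=l_0\ed l_1-l_1\ed l_0\qquad\text{or}\qquad\gamma=l_0\ed l_1-l_1\ed l_0+l_2\ed l_3-l_3\ed l_2 .$$

The term \eqref{lead} is not divisible by any factor of $F(t)$. So $G\omega_1$ and $G\omega_2$ are independent at a general point of each component of $\Sigma$. There both are divisible by $\gamma$ and by $\ed G$. Hence $\gamma\wedge\ed G=0$ on $\Sigma$, which implies $\gamma\wedge\ed\gamma=0$ on $\Sigma$.

In the second case, $\gamma$ is the pullback of a contact form under a dominant projection to $\PP^3$. So $\gamma\wedge\ed\gamma$ is a nonzero section of $\mathcal O(1)$, and it cannot vanish on $\Sigma$. We are therefore in the first case, and $l_1/l_0$ is constant on each component of $\Sigma$. \sq

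\section{Concluding remarks}

1. We expect every Legendrian web of maximum rank to be equivalent to a pencil web. By Theorem \ref{thmconst}, what remains is to prove that the cross-ratios are constant when $d\ge5$. The degeneration of Section \ref{sec4} does not extend directly. Three or more directions may collide, and their internal variation makes the coefficients of \eqref{sys} unbounded.

\medskip
2. In \cite{W1}, Wang proposed as a candidate for rank eleven the 4-web cut out on the contact three-sphere by the four coordinate functions. He observed that its 3-subwebs have rank zero. By Theorem \ref{thm4}, every 3-subweb of a 4-web of rank eleven has rank three. So this web does not have maximum rank.

\medskip
3. Theorem \ref{thmsurf} concerns the Abelian relations of $\W_\Sigma$ which come from closed holomorphic 1-forms. We do not claim that all Abelian relations of $\W_\Sigma$ arise in this way.

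\end{document}
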